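\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cp}{\mathcal P}
\newcommand{\cc}{\mathcal C}
\newcommand{\ca}{\mathcal A}
\newcommand{\piu}{\pi_{\mathrm u}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title[A short proof for the uniform Tur\'an density of stars]{A short proof for the Tur\'an density of stars in uniformly dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

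\begin{abstract}
The $k$-star $S_k$ is the $3$-uniform hypergraph on $k+1$ vertices formed by all triples through one fixed vertex. Extending a theorem of Lamaison and Wu, Lin and Zhou showed that its uniform Tur\'an density is
\[ \piu(S_k)=\frac{k^2-5k+7}{(k-1)^2}\qquad\text{for all }k\ge9. \]
Their proof rests on two inequalities that require long case analyses and computer verification. We give a short proof that treats all $k\ge9$ at once and replaces both inequalities by a single Cauchy--Schwarz estimate. A brief additional argument settles the case $k=8$, which they left open.
\end{abstract}

\maketitle

\section{Introduction}

A Tur\'an problem asks how dense a hypergraph can be if it avoids a given subhypergraph. In the variant introduced by Erd\H{o}s and S\'os~\cite{ES}, the host hypergraph must be dense on all large sets of vertices. For $d\in[0,1]$ and $\mu>0$, call a $3$-uniform hypergraph (or \emph{$3$-graph}) $H=(V,E)$ \emph{$(d,\mu)$-dense} if
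\[ \bigl|\{(x,y,z)\in X\times Y\times Z: xyz\in E\}\bigr|\ge d|X||Y||Z|-\mu|V|^3 \]
for all $X,Y,Z\subseteq V$. The \emph{uniform Tur\'an density} $\piu(F)$ of a $3$-graph $F$ is the supremum of those $d$ for which arbitrarily large $F$-free $(d,\mu)$-dense $3$-graphs exist for every $\mu>0$.

The original questions of Erd\H{o}s and S\'os concern the $3$-graphs $K_4^{(3)-}$ and $K_4^{(3)}$, which have four vertices and three and four edges, respectively. Both questions are now answered. Glebov, Kr\'al' and Volec~\cite{GKV} and Reiher, R\"odl and Schacht~\cite{RRS} proved that $\piu(K_4^{(3)-})=1/4$. Recently, Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and Buci\'c~\cite{Bucic} proved that $\piu(K_4^{(3)})=1/2$. The survey~\cite{Reiher} gives further background.

The $3$-graph $K_4^{(3)-}$ is the case $k=3$ of the \emph{$k$-star} $S_k$, which has a center $u$, leaves $v_1,\dots,v_k$, and edges $uv_iv_j$ for $1\le i<j\le k$. The bounds
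\begin{equation}\label{eq:stars}
\frac{k^2-5k+7}{(k-1)^2}\le\piu(S_k)\le\left(\frac{k-2}{k-1}\right)^2
\end{equation}
from~\cite{RRS} hold for every $k\ge3$ but agree only for $k=3$. This led to the following problem of Schacht.

\begin{problem}[{\cite[Problem 3.4]{Schacht}}]
What is the value of $\piu(S_k)$ when $k\ge4$?
\end{problem}

Lamaison and Wu~\cite{LW} showed that the lower bound in~\eqref{eq:stars} is the answer for $k\ge48$, and Lin and Zhou~\cite{LZ} lowered this threshold to $9$.

\begin{theorem}[Lin and Zhou~\cite{LZ}]\label{thm:main}
If $k\ge9$, then $\piu(S_k)=\frac{k^2-5k+7}{(k-1)^2}$.
\end{theorem}

The proof in~\cite{LZ} handles $k\ge11$ and $k\in\{9,10\}$ separately. In each range, a local expression in six degrees is first bounded by a piecewise-defined envelope, and the envelope is then bounded by a sum of reciprocals. Most of the work lies in the second step, which involves many cases and Sturm sequence computations certified by a computer program.

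In this paper we prove Theorem~\ref{thm:main} without envelopes, case analysis or computer checks. We keep the framework of Lamaison and Wu~\cite{LW}, namely their auxiliary digraph, their Caro--Wei inequality and their inclusion--exclusion bound. We also aim for the same sum of reciprocals as Lin and Zhou. The simplification comes from two observations. First, in an extremal palette the three degrees of each color have a known \emph{sum}. The earlier proofs retain only a lower bound for each single degree, whereas the sum shows that the six non-degrees of a color add up to less than $3/2$ (Lemma~\ref{lem:budget}). Second, under this one linear constraint, the required local inequality follows from the Cauchy--Schwarz inequality (Lemma~\ref{lem:majorant}). The only result that we quote without proof is Lamaison's general reduction to palettes~\cite{Lamaison}, which is also the starting point of~\cite{LW,LZ}.

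Section~\ref{sec:prelim} sets up the framework and reduces Theorem~\ref{thm:main} to a bound for palettes. Section~\ref{sec:main} proves this bound using the local inequality, which is established in Section~\ref{sec:majorant}. In Section~\ref{sec:concluding}, which is not needed for Theorem~\ref{thm:main}, we show that the same formula holds for $k=8$.

\section{Preliminaries}\label{sec:prelim}

Given $k\ge3$, we write
\[ \tau:=\frac1{k-1},\qquad\text{so that}\qquad \frac{k^2-5k+7}{(k-1)^2}=1-3\tau+3\tau^2. \]
Palettes originate in the work of R\"odl~\cite{Rodl} and Reiher~\cite{Reiher}. We use the terminology of~\cite{LZ}.

\begin{definition}
A \emph{palette} $\cp=(\cc,\ca)$ consists of a finite nonempty set $\cc$ of colors and a set $\ca\subseteq\cc^3$. Its \emph{density} is $d(\cp):=|\ca|/|\cc|^3$. For a $3$-graph $F$, the palette is \emph{$F$-good} if some linear order $\prec$ on $V(F)$ and some map $\varphi:\binom{V(F)}2\to\cc$ satisfy
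\[ \bigl(\varphi(v v'),\varphi(v v''),\varphi(v' v'')\bigr)\in\ca \qquad\text{whenever } vv'v''\in E(F)\text{ and }v\prec v'\prec v''. \]
If no such order and map exist, the palette is \emph{$F$-bad}.
\end{definition}

\begin{theorem}[{Lamaison~\cite[Theorem 1.1]{Lamaison}}]\label{thm:lamaison}
Every $3$-graph $F$ satisfies
\[ \piu(F)=\sup\{d(\cp):\cp\text{ is an $F$-bad palette}\}. \]
\end{theorem}

\subsection{The lower-bound construction}\label{subsec:lower}
The following palette $\cp_k$ is due to Reiher, R\"odl and Schacht~\cite{RRS}. Its color set is $\mathbb Z_{k-1}$, and its triples are those $(a,b,c)$ with
\begin{equation}\label{eq:construction}
a\ne b,\qquad b\ne c,\qquad c\ne a+1.
\end{equation}
A uniformly random triple violates each condition with probability $\tau$ and any two given conditions with probability $\tau^2$. It never violates all three. Hence $d(\cp_k)=1-3\tau+3\tau^2$.

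Suppose that $\prec$ and $\varphi$ show $\cp_k$ to be $S_k$-good. Label a leaf $v$ by $\varphi(uv)+1$ if $v\prec u$, and by $\varphi(uv)$ otherwise. Any two leaves $v\prec v'$ get different labels: this is the first, second or third condition in~\eqref{eq:construction}, according as $u$ lies before, after or between them. There are $k$ leaves and only $k-1$ labels, a contradiction. Thus $\cp_k$ is $S_k$-bad.

\subsection{Auxiliary digraphs and degree estimates}
This subsection gives weighted versions of the tools of Lamaison and Wu~\cite{LW}, with essentially their proofs.

Let $\cp=(\cc,\ca)$ be a palette. For distinct $i,j\in\{1,2,3\}$, a pair $(a,b)$ of colors is \emph{$(i,j)$-admissible} if some triple of $\ca$ has $a$ in position $i$ and $b$ in position $j$. The \emph{auxiliary digraph} $D_\cp$ is defined on two disjoint copies $\cc_1=\{a^1:a\in\cc\}$ and $\cc_2=\{a^2:a\in\cc\}$ of $\cc$. Its arcs are
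\begin{itemize}
\item $a^1\to b^1$ for each $(2,3)$-admissible pair $(a,b)$;
\item $a^2\to b^2$ for each $(1,2)$-admissible pair $(a,b)$;
\item $a^1\to b^2$ and $b^2\to a^1$ for each $(1,3)$-admissible pair $(a,b)$.
\end{itemize}
A \emph{$k$-chain} in a digraph is a sequence $z_1,\dots,z_k$ of vertices, not necessarily distinct, with $z_i\to z_j$ for all $i<j$. A digraph with no $k$-chain has no loop.

\begin{lemma}\label{lem:chain}
If $\cp$ is $S_k$-bad, then $D_\cp$ has no $k$-chain.
\end{lemma}

\begin{proof}
Suppose there is a $k$-chain. Arcs between $\cc_1$ and $\cc_2$ come in both directions, so we may move the terms from $\cc_1$ to the front and obtain a chain $a_1^1,\dots,a_t^1,a_{t+1}^2,\dots,a_k^2$. Order $S_k$ by
\[ v_1\prec\dots\prec v_t\prec u\prec v_{t+1}\prec\dots\prec v_k \]
and put $\varphi(uv_i):=a_i$. For $i<j$, the colors $a_i,a_j$ occupy positions $(2,3)$, $(1,3)$ or $(1,2)$ in the triple of the edge $uv_iv_j$, according as $j\le t$, $i\le t<j$ or $t<i$. The pair $(a_i,a_j)$ is admissible for these positions, so some value of $\varphi(v_iv_j)$ completes it to a triple of $\ca$. As $v_iv_j$ lies in no other edge, these choices show that $\cp$ is $S_k$-good.
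\end{proof}

Let $D$ be a digraph with positive vertex weights $w$, and write $w(U):=\sum_{v\in U}w(v)$. If $N^+(v)$ and $N^-(v)$ are the out- and in-neighborhood of a vertex $v$, put
\[ \nu_D(v):=\min\bigl\{w(V(D)\setminus N^+(v)),\ w(V(D)\setminus N^-(v))\bigr\}. \]

\begin{lemma}\label{lem:caro-wei}
Let $k\ge1$. If $D$ has no $k$-chain, then $\nu_D$ is positive and
\[ \sum_{v\in V(D)}\frac{w(v)}{\nu_D(v)}\le k-1. \]
\end{lemma}

\begin{proof}
There are no loops, so $\nu_D(v)\ge w(v)>0$. We use induction on $k$. The bound is trivial if $D$ has no vertices, which covers $k=1$. Otherwise choose a vertex $z$ minimizing $\nu_D$, and choose $N\in\{N^+(z),N^-(z)\}$ with $\nu_D(z)=w(V(D)\setminus N)$. The vertices outside $N$ contribute at most $w(V(D)\setminus N)/\nu_D(z)=1$ to the sum. The digraph $D[N]$ has no $(k-1)$-chain, since $z$ could be added at one of its ends. As $\nu_D\ge\nu_{D[N]}$ on $N$, the vertices of $N$ contribute at most $k-2$ by induction.
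\end{proof}

A \emph{weighting} of $\cp$ is a positive function $w$ on $\cc$ with $w(\cc)=1$. Given a weighting, we write
\[ d_w(\cp):=\sum_{(a,b,c)\in\ca}w(a)w(b)w(c)\qquad\text{and}\qquad \E f:=\sum_{a\in\cc}w(a)f(a). \]
The \emph{non-degree} $\bar e_{i,j}(a)$ is the total weight of the colors $b$ for which $(a,b)$ is not $(i,j)$-admissible. We arrange the six non-degrees of a color in two vectors,
\[ x=(x_1,x_2,x_3):=(\bar e_{1,3},\bar e_{2,3},\bar e_{3,2}),\qquad
   y=(y_1,y_2,y_3):=(\bar e_{1,2},\bar e_{2,1},\bar e_{3,1}). \]
Thus $x_i$ and $y_i$ are the two non-degrees with first index $i$. Finally, let
\begin{equation}\label{eq:notation}
\begin{gathered}
p:=\min\{x_2,x_3\},\qquad q:=\min\{y_1,y_2\},\qquad s:=\sum_{i=1}^3(x_i+y_i),\\
R:=\frac1p+\frac1q+\frac4{p+x_1}+\frac4{q+y_3}.
\end{gathered}
\end{equation}
All of these are functions of the color, which we usually omit from the notation.

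\begin{corollary}\label{cor:sums}
For every weighting of an $S_k$-bad palette, $p$ and $q$ are positive, and
\[ \E p\ge\tau,\qquad \E q\ge\tau,\qquad \E R\le 6/\tau. \]
\end{corollary}

\begin{proof}
Give both $a^1$ and $a^2$ the weight $w(a)$. Then
\[ \nu_{D_\cp[\cc_1]}(a^1)=p,\qquad \nu_{D_\cp[\cc_2]}(a^2)=q,\qquad \nu_{D_\cp}(a^1)=p+x_1,\qquad \nu_{D_\cp}(a^2)=q+y_3. \]
By Lemma~\ref{lem:chain}, we may apply Lemma~\ref{lem:caro-wei} to these three digraphs. It shows that $p,q>0$ and that each of
\[ \E\,\frac1p,\qquad \E\,\frac1q,\qquad \E\left[\frac1{p+x_1}+\frac1{q+y_3}\right] \]
is at most $1/\tau$. Hence $\E R\le6/\tau$. By convexity, $\E p\ge1/\E(1/p)\ge\tau$, and likewise $\E q\ge\tau$.
\end{proof}

The next two sections are devoted to the following bound.

\begin{theorem}\label{thm:palette}
If $k\ge9$, then every $S_k$-bad palette has density at most $1-3\tau+3\tau^2$.
\end{theorem}

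\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{subsec:lower} and Theorem~\ref{thm:palette}, the largest density of an $S_k$-bad palette is $1-3\tau+3\tau^2$. By Theorem~\ref{thm:lamaison}, this number equals $\piu(S_k)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first bound the weighted density by the average of a local expression. This expression is controlled by $R$ whenever $s$ is small, and we then show that $s$ is small at every color of an optimally weighted counterexample.

Given a palette with a weighting $w$, let $c_1,c_2,c_3$ be independent random colors with distribution $w$. Let $B_{ij}=B_{ji}$ be the event that $(c_i,c_j)$ is not $(i,j)$-admissible. The first lemma is the inclusion--exclusion bound from~\cite{LW}.

\begin{lemma}\label{lem:density}
Every weighting $w$ of a palette $\cp$ satisfies
\[ d_w(\cp)\le1+\E\left[\langle x,y\rangle-\frac s2\right]. \]
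\end{lemma}

\begin{proof}
Since $\Prob(B_{ij})=\E\bar e_{i,j}=\E\bar e_{j,i}$, the probabilities of $B_{12},B_{13},B_{23}$ add up to $\frac12\E s$. If $\{i,j,\ell\}=\{1,2,3\}$, then $B_{ij}$ and $B_{i\ell}$ are independent given $c_i$, so $\Prob(B_{ij}\cap B_{i\ell})=\E[x_iy_i]$. Each of the three events implies $(c_1,c_2,c_3)\notin\ca$. Therefore
\[ 1-d_w(\cp)\ge\Prob(B_{12}\cup B_{13}\cup B_{23})\ge\tfrac12\E s-\E\langle x,y\rangle. \qedhere \]
\end{proof}

The right-hand side of the next inequality has the form used by Lin and Zhou~\cite{LZ}. The hypothesis on $s$ is new, and it permits the short proof in Section~\ref{sec:majorant}.

\begin{lemma}\label{lem:majorant}
Let $x,y\in[0,1]^3$, with notation as in~\eqref{eq:notation}. If $p,q>0$ and $s\le2-4\tau$, then
\begin{equation}\label{eq:majorant}
\langle x,y\rangle-\frac s2\le\left(\frac12-\tau\right)\tau^2R-6\tau+9\tau^2.
\end{equation}
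\end{lemma}

\subsection{Optimal weightings}
Call a weighting $w$ \emph{optimal} if it maximizes $d_w(\cp)$ among all weightings of $\cp$. Optimizing weights is the Lagrangian method of Motzkin and Straus~\cite{MS} and Frankl and R\"odl~\cite{FR}; see~\cite{KSS} for its use with palettes. For a color $a$ and $i\in\{1,2,3\}$, put
\[ \lambda_i(a):=\Prob\bigl((c_1,c_2,c_3)\in\ca\mid c_i=a\bigr). \]
The partial derivative of the polynomial $d_w(\cp)$ with respect to $w(a)$ is $\lambda_1(a)+\lambda_2(a)+\lambda_3(a)$. At an optimal weighting these derivatives are all equal, because all weights are positive. Since $\E\lambda_i=d_w(\cp)$, an optimal weighting satisfies
\begin{equation}\label{eq:lagrange}
\lambda_1+\lambda_2+\lambda_3=3d_w(\cp)\qquad\text{at every color}.
\end{equation}
Moreover, in a triple of $\ca$ both pairs involving position $i$ are admissible. Hence
\begin{equation}\label{eq:product}
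\lambda_i\le(1-x_i)(1-y_i)\le\left(1-\frac{x_i+y_i}2\right)^2.
\end{equation}

\begin{lemma}\label{lem:budget}
Let $k\ge9$, and let $w$ be an optimal weighting of an $S_k$-bad palette $\cp$. If $d_w(\cp)>1-3\tau+3\tau^2$, then $s<3/2$ at every color.
\end{lemma}

\begin{proof}
Write $d:=d_w(\cp)$. As $\tau\le1/8$, we have $d>43/64>2/3$. The event $B_{23}$ is independent of $c_1$, so Corollary~\ref{cor:sums} gives $\lambda_1\le1-\Prob(B_{23})\le1-\E p\le1-\tau$. Likewise $\lambda_3\le1-\Prob(B_{12})\le1-\E q\le1-\tau$. Thus any two of the $\lambda_i$ add up to at most $2-\tau$, and~\eqref{eq:lagrange} yields
\[ \lambda_i\ge3d-2+\tau>1-8\tau+9\tau^2\ge\frac9{64}>\frac19 \]
for each $i$. (This is a weighted form of the minimum-degree bound in~\cite{LZ}.) Now~\eqref{eq:product} gives
\[ x_i+y_i\le2\bigl(1-\sqrt{\lambda_i}\bigr)=\frac{2(1-\lambda_i)}{1+\sqrt{\lambda_i}}\le\frac32(1-\lambda_i). \]
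Summing over $i$ and using~\eqref{eq:lagrange} again, we obtain $s\le\frac32(3-3d)<\frac32$.
\end{proof}

\subsection{Completion of the proof}\label{subsec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:palette}]
Suppose that some $S_k$-bad palette has density greater than $1-3\tau+3\tau^2$. Maximize $d_w$ over the compact set of nonnegative weight vectors with sum $1$, and delete the colors of weight zero together with all triples containing them. What remains is an $S_k$-bad palette $\cp$ with an optimal weighting $w$ such that $d_w(\cp)>1-3\tau+3\tau^2$.

By Lemma~\ref{lem:budget}, every color satisfies $s<3/2\le2-4\tau$, so~\eqref{eq:majorant} holds at every color. Lemma~\ref{lem:density} and Corollary~\ref{cor:sums} now give
\[ d_w(\cp)\le1+\left(\frac12-\tau\right)\tau^2\cdot\frac6\tau-6\tau+9\tau^2=1-3\tau+3\tau^2, \]
a contradiction.
\end{proof}

\section{Proof of the analytic majorant}\label{sec:majorant}

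Equality holds in~\eqref{eq:majorant} when $x=y=\tau\one$, where $\one=(1,1,1)$. We expand around this point, in coordinates suited to the four denominators of $R$.

\begin{proof}[Proof of Lemma~\ref{lem:majorant}]
Write
\begin{align*}
x-\tau\one&=(p-\tau)(-1,1,1)+\xi, & \xi&:=(p+x_1-2\tau,\ x_2-p,\ x_3-p),\\
y-\tau\one&=(q-\tau)(1,1,-1)+\eta, & \eta&:=(y_1-q,\ y_2-q,\ q+y_3-2\tau).
\end{align*}
The vectors $(-1,1,1)$ and $(1,1,-1)$ have entries $\pm1$ and inner product $-1$. Expanding and bounding each of the four terms in absolute value, we get
\[ \langle x-\tau\one,y-\tau\one\rangle\le\bigl(|p-\tau|+\|\xi\|_1\bigr)\bigl(|q-\tau|+\|\eta\|_1\bigr)\le\frac{L^2}4, \]
where $L$ is the sum of the two factors. With $z:=|x_2-x_3|+|y_1-y_2|$, we have
\begin{align*}
L&=|p-\tau|+|q-\tau|+|p+x_1-2\tau|+|q+y_3-2\tau|+z,\\
s&=p+q+(p+x_1)+(q+y_3)+z.
\end{align*}
Hence, by the Cauchy--Schwarz inequality,
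\[ \frac{L^2}s\le\frac{(p-\tau)^2}p+\frac{(q-\tau)^2}q+\frac{(p+x_1-2\tau)^2}{p+x_1}+\frac{(q+y_3-2\tau)^2}{q+y_3}+z=s-12\tau+\tau^2R. \]
Since $0<s/4\le\frac12-\tau$, it follows that
\[ \langle x,y\rangle-\tau s+3\tau^2=\langle x-\tau\one,y-\tau\one\rangle\le\frac s4\cdot\frac{L^2}s\le\left(\frac12-\tau\right)\bigl(s-12\tau+\tau^2R\bigr). \]
This rearranges to~\eqref{eq:majorant}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Concluding remarks}\label{sec:concluding}

Lin and Zhou~\cite{LZ} conjectured that the formula in Theorem~\ref{thm:main} also holds for $4\le k\le8$, and they observed that their envelope inequality is false for $k=8$. We used the assumption $k\ge9$ only to ensure that $s\le2-4\tau$. For $k=8$, it turns out that a color violating this condition has $R$ so large that~\eqref{eq:majorant} holds trivially. This proves one case of their conjecture.

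\begin{proposition}
$\piu(S_8)=31/49$.
\end{proposition}

\begin{proof}
Here $\tau=1/7$, and Section~\ref{subsec:lower} gives the lower bound. As in Section~\ref{subsec:completion}, it suffices to verify~\eqref{eq:majorant} at every color $a$ of an $S_8$-bad palette $\cp$ with an optimal weighting satisfying $d_w(\cp)>31/49$. By Lemma~\ref{lem:majorant}, we may assume that $s>10/7$ at $a$. The left-hand side of~\eqref{eq:majorant} is at most $0$, and the right-hand side is $(5R-462)/686$. So it is enough to show that $R\ge93$.

Put $m_i:=(x_i+y_i)/2$ and $g_i:=1-\lambda_i$. By~\eqref{eq:lagrange} and~\eqref{eq:product},
\begin{equation}\label{eq:eight}
m_1+m_2+m_3>\frac57,\qquad g_1+g_2+g_3<\frac{54}{49},\qquad g_i\ge2m_i-m_i^2.
\end{equation}
We first sharpen the last bound for $i=1$. Let $U$ be the set of colors $b$ for which $(a,b)$ is both $(1,2)$- and $(1,3)$-admissible, so that $w(U)\ge1-2m_1$. Let $D$ be the subdigraph of $D_\cp$ induced by the copy of $U$ in $\cc_1$. By Lemma~\ref{lem:caro-wei} and the Cauchy--Schwarz inequality, the pairs in $U\times U$ that are not $(2,3)$-admissible have total weight at least $\sum_{b\in U}w(b)\nu_D(b^1)\ge w(U)^2/7$. These pairs are counted by $(1-x_1)(1-y_1)$ but not by $\lambda_1$. The same argument in $\cc_2$ applies to $i=3$. Therefore
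\begin{equation}\label{eq:sharper}
g_i\ge2m_i-m_i^2+\frac{(1-2m_i)^2}7=\frac{1+10m_i-3m_i^2}7\qquad\text{if }i\in\{1,3\}\text{ and }m_i\le\frac12.
\end{equation}
For $i=2$, \eqref{eq:eight} implies $g_2\ge(10m_2-3m_2^2)/7$.

Now let $m_i$ be the largest of $m_1,m_2,m_3$, and let $t:=m_j+m_\ell$ be the sum of the other two. On $[0,1]$ we have $2m-m^2\ge\min\{3m/2,3/4\}$. If $t>1/2$, then $m_i>1/4$, so $g_i>3/8$ and $g_j+g_\ell\ge3/4$, contradicting~\eqref{eq:eight}. Hence $t\le1/2$, and~\eqref{eq:sharper} applies to at least one of $j,\ell$. Using also $0\le1-m_i<2/7+t$, we find that
\[ \frac{54}{49}>g_i+g_j+g_\ell>1-\left(\frac27+t\right)^2+\frac{1+10t-3t^2}7=\frac{52}{49}+\frac27\,t(3-5t). \]
Thus $t(3-5t)<1/7$. This concave function of $t$ exceeds $1/7$ at both $1/16$ and $1/2$, so $t<1/16$.

Finally, we apply the Cauchy--Schwarz inequality to $R$. If $i=1$, then $2p+(q+y_3)\le2t<1/8$, and so
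\[ R\ge\frac2{2p}+\frac5{q+y_3}>8\bigl(\sqrt2+\sqrt5\bigr)^2>104. \]
The case $i=3$ is the same, with $2q+(p+x_1)\le2t$. If $i=2$, then $(p+x_1)+(q+y_3)\le2t<1/8$, and so $R\ge\frac5{p+x_1}+\frac5{q+y_3}>160$. In all cases $R\ge93$, as required.
\end{proof}

Our argument does not cover $4\le k\le7$, and to our knowledge these four cases remain open.

\end{document}
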